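\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
\newcommand{\SP}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A direct proof of homological Courant reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bursztyn and Carvalho showed that a hamiltonian action on a Courant algebroid determines a differential graded Courant--Dorfman algebra, and that for a regular action its cohomology gives back the reduced Courant algebroid. We prove this theorem in full generality without graded symplectic geometry or the BFV algebra. Tensoriality reduces the axioms to a few identities among generators, and the cohomology is read off from the ordinary Koszul resolution of the zero level set.
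\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hamiltonian reduction of Courant algebroids \cite{BCG,BCMZ} starts from a Courant algebroid $E\to M$ with a symmetry group $G$, a moment map $\mu$, and an isotropic subbundle $K$ along $\mu^{-1}(0)$. It produces a Courant algebroid $E_\red=(K^\perp/K)/G$ over $M_\red=\mu^{-1}(0)/G$. Its prototype, symplectic reduction, has a well-known description by Koszul and Chevalley--Eilenberg complexes, the BFV model \cite{KS,Stasheff}. Graded versions of this model were applied to Poisson manifolds and exact Courant algebroids in \cite{BCZ,Carvalho}.

Recently, Bursztyn and Carvalho \cite[Thm.~3.6]{BC} attached to any hamiltonian action on a Courant algebroid an explicit \emph{differential graded (dg) Courant--Dorfman algebra} $(\cR,\cE)$. They proved that, for regular actions,
\[
(H^0_\cR,H^1_\cE)\cong\bigl(C^\infty(M_\red),\Gamma(E_\red)\bigr).
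\]
In this paper we give an elementary proof of their result, stated below as Theorem~\ref{thm:main}.

The proof in \cite{BC}, the only one we know of, finds $(\cR,\cE)$ inside a much larger algebra. The Courant algebroid and the action are first translated into symplectic geometry of degree $2$ \cite{Roytenberg,BCMZ}. One then adjoins ghosts and antighosts, constructs two charges, verifies their master equations, and applies a derived bracket theorem for bigraded Poisson algebras. The cohomology is obtained from a degree $2$ version of the BRST theorem \cite[Thm.~6.2]{BC}, for which the reader is referred to the analogous argument in \cite{Carvalho}. The answer is translated back through the graded coisotropic reduction of \cite{BCMZ}.

Our proof uses none of these steps. It works with $(\cR,\cE)$ itself and rests on three observations.
\begin{itemize}
\item If a derivation preserves the pairing and the anchor, its failure to preserve the bracket is a totally skew tensor. This one fact handles both the Jacobi identity and the compatibility of the bracket with the differential. For the latter, only two short computations remain.
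\item The module $\cE$ is the Chevalley--Eilenberg complex of a complex of modules whose only cohomology is $\Gamma(K^\perp/K)$. This follows from the Koszul resolution of $C^\infty(\mu^{-1}(0))$ and linear algebra.
\item Setting the odd generators of $\cR$ to zero is a morphism of Courant--Dorfman algebras $(\cR^0,\cE^1)\to(C^\infty(M),\Gamma(E))$, for reasons of parity. This identifies the bracket in cohomology.
\end{itemize}
The argument also computes the cohomology in every degree (Proposition~\ref{prop:coh}), and it reproves the existence of the Courant structure on $E_\red$.

The theorem and the formulas in its statement are due to \cite{BC}, and the tools we use have earlier sources. The tensoriality of the Jacobiator is familiar from pre-Courant algebroids \cite{Vaisman,LSX}. Lemma~\ref{lem:skew} is an infinitesimal form of the fact that two brackets with the same metric and anchor differ by a $3$-form \cite{Vaisman}. Formula \eqref{eq:bracket} is modelled on the bracket of an action Courant algebroid \cite{LBM}; see also \cite{KSSV} for extension of scalars of Courant algebroids in a dg setting. The double complex argument is that of Kostant and Sternberg \cite{KS}, and discarding the ghosts is the usual comparison map of BRST theory, used in \cite{BC} as well. Our contribution is to show that these tools suffice. We do not revisit the further results of \cite{BC} on the full BFV algebra.

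\smallskip

\noindent{\bf Structure of the paper}. Sections~\ref{sec:dgCD} and~\ref{sec:red} contain the definitions and the statement of the theorem. Section~\ref{sec:tensor} reduces the axioms of a dg Courant--Dorfman algebra to conditions on generators. These are verified in Section~\ref{sec:model}. Section~\ref{sec:coh} computes the cohomology and finishes the proof.

\section{Dg Courant--Dorfman algebras and signs}\label{sec:dgCD}

We work over $\bR$. For a graded module $\cE$ over a graded commutative algebra $\cR$, the letters $r,s$ denote homogeneous elements of $\cR$, and $x,y,z,t$ homogeneous elements of $\cE$. We put $xr=(-1)^{|r||x|}rx$ and
\[
\bar x:=|x|-1 .
\]
A \emph{derivation of $(\cR,\cE)$} of degree $k$ consists of a derivation of $\cR$ and a linear operator on $\cE$, both of degree $k$ and both written $D$, such that $D(rx)=(Dr)x+(-1)^{k|r|}r\,Dx$.

\subsection{Definition}
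We need only the case of degree $-1$ of \cite[Def.~2.1]{BC}.

\begin{definition}\label{def:CD}
A \emph{dg Courant--Dorfman algebra of degree $-1$} is a pair $(\cR,\cE)$ equipped with
\begin{itemize}
\item a pairing $\SP{\cdot,\cdot}\colon\cE\otimes\cE\to\cR$ of degree $-2$, with
\[
\SP{rx,y}=r\SP{x,y},\qquad \SP{x,y}=-(-1)^{|x||y|}\SP{y,x};
\]
\item a linear map $\partial\colon\cR\to\cE$ of degree $1$, with $\partial(rs)=(\partial r)s+(-1)^{|r|}r\,\partial s$;
\item an $\bR$-bilinear bracket $[\cdot,\cdot]$ on $\cE$ of degree $-1$;
\item a derivation $d$ of $(\cR,\cE)$ of degree $1$, with $d^2=0$.
\end{itemize}
The \emph{anchor} of $x$ is the derivation $\rho(x)r:=\SP{x,\partial r}$ of $\cR$, of degree $\bar x$. The axioms are
\begin{enumerate}[(1)]
\item $\rho(x)\SP{y,z}=\SP{[x,y],z}+(-1)^{\bar x|y|}\SP{y,[x,z]}$,
\item $[x,y]+(-1)^{\bar x\bar y}[y,x]=(-1)^{\bar x}\partial\SP{x,y}$,
\item $[\partial r,x]=0$,
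\item $[x,ry]=(\rho(x)r)y+(-1)^{\bar x|r|}r[x,y]$,
\item $\SP{\partial r,\partial s}=0$,
\item $[x,[y,z]]=[[x,y],z]+(-1)^{\bar x\bar y}[y,[x,z]]$,
\end{enumerate}
together with
\begin{enumerate}[(i)]
\item $d[x,y]=[dx,y]+(-1)^{\bar x}[x,dy]$,
\item $d\SP{x,y}=\SP{dx,y}+(-1)^{|x|}\SP{x,dy}$,
\item $d\partial+\partial d=0$.
\end{enumerate}
The algebra is \emph{nondegenerate} if $x\mapsto\SP{x,\cdot}$ is a bijection $\cE\to\mathrm{Hom}_\cR(\cE,\cR)$.
\hfill$\diamond$
\end{definition}

Axioms (2) and (4) give the Leibniz rule in the first entry:
\begin{equation}\label{eq:left}
[rx,y]=r[x,y]-(-1)^{(|r|+\bar x)\bar y}(\rho(y)r)x+(-1)^{|r|+\bar x}(\partial r)\SP{x,y}.
\end{equation}

On $(\cR^0,\cE^1)$, conditions (1)--(6) are the axioms of an ordinary Courant--Dorfman algebra \cite{RoytenbergCD}. By (i)--(iii) the operations descend to cohomology, so $(H^0_\cR,H^1_\cE)$ is also a Courant--Dorfman algebra. A \emph{Courant algebroid} is a vector bundle $E\to M$ with a nondegenerate Courant--Dorfman structure on $(C^\infty(M),\Gamma(E))$; we place $\Gamma(E)$ in degree $1$.

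\subsection{Even rules}\label{subsec:signs}
If $r,s$ are even and $x,y,z$ are odd, then the pairing is symmetric and every power of $-1$ in (1)--(6) and \eqref{eq:left} equals $1$. When deriving multilinear identities from the axioms, one may assume these parities, and also that all derivations of $(\cR,\cE)$ are even. This is the \emph{even rules} principle \cite[\S1.7]{DM}, which works here as follows.

Let $\Lambda$ be the exterior algebra on countably many generators of degree $1$. For $\lambda,\nu\in\Lambda$, extend the operations to $(\Lambda\otimes\cR,\Lambda\otimes\cE)$ by
\[
\SP{\lambda x,\nu y}=(-1)^{|x||\nu|}\lambda\nu\SP{x,y},\qquad
[\lambda x,\nu y]=(-1)^{\bar x|\nu|}\lambda\nu[x,y],
\]
and let $\partial$ and all derivations commute with $\Lambda$ in the graded sense. Multiply each argument of the wrong parity, and each odd derivation, by its own generator of $\Lambda$. Writing an axiom in its sign-free form and moving these generators to the left produces exactly the signs of Definition~\ref{def:CD}. Thus the graded identities are equivalent to the sign-free ones over $\Lambda$.

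We use this in the proofs of Section~\ref{sec:tensor} and in the treatment of \eqref{eq:bracket}. All other computations are written with their signs.

\section{Hamiltonian actions and reduction}\label{sec:red}

We recall the setting of \cite[\S8]{BCMZ} and \cite[\S3]{BC}. Fix a Courant algebroid $E\to M$.

\subsection{Hamiltonian actions}
The symmetries form a finite-dimensional dg Lie algebra $\fh[2]\oplus\fa[1]\oplus\fg$. Concretely, we are given a Lie algebra $\fg$, two $\fg$-modules $\fa$ and $\fh$, equivariant linear maps $\fh\xrightarrow{\delta}\fa\xrightarrow{\delta}\fg$ with $\delta^2=0$, and an equivariant symmetric bilinear map $\varpi\colon\fa\times\fa\to\fh$, such that
\begin{align}
\delta\varpi(v,v')&=(\delta v)\cdot v'+(\delta v')\cdot v,\tag{D1}\label{D1}\\
(\delta v)\cdot w&=\varpi(v,\delta w).\tag{D2}\label{D2}
\end{align}
Here and below, with or without primes,
\[
u\in\fg,\quad v\in\fa,\quad w\in\fh,\quad \xi\in\fg^*,\quad \alpha\in\fa^*,\quad f\in C^\infty(M),\quad e\in\Gamma(E).
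\]

\begin{definition}
A \emph{hamiltonian action} on $E$ consists of a representation of $\fg$ by derivations of $(C^\infty(M),\Gamma(E))$ that preserve the pairing and the bracket, an equivariant linear map $\varrho\colon\fa\to\Gamma(E)$, and an equivariant smooth map $\mu\colon M\to\fh^*$. Writing $\mu_w$ for the components of $\mu$, so that $u\cdot\mu_w=\mu_{u\cdot w}$, one requires
\begin{gather}
\SP{\varrho(v),\varrho(v')}=\mu_{\varpi(v,v')},\tag{H1}\label{H1}\\
\varrho(\delta w)=\partial\mu_w,\tag{H2}\label{H2}\\
(\delta v)\cdot e=[\varrho(v),e],\qquad (\delta v)\cdot f=\rho(\varrho(v))f.\tag{H3}\label{H3}
\end{gather}
\hfill$\diamond$
\end{definition}

Applying $u$ to axiom (4) for $E$ gives $\SP{e,u\cdot\partial f-\partial(u\cdot f)}\,e'=0$ for all $e,e'$. Hence $\partial\colon C^\infty(M)\to\Gamma(E)$ is equivariant.

\subsection{The reduced Courant algebroid}
Put $Z=\mu^{-1}(0)$ and consider the conditions
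\begin{itemize}
\item[(r1)] $0$ is a regular value of $\mu$;
\item[(r2)] the bundle map $\varrho\colon\fa\times Z\to E|_Z$ is injective.
\end{itemize}
When they hold, the image $K\subseteq E|_Z$ of $\varrho$ is a $\fg$-invariant subbundle, isotropic by \eqref{H1}. Moreover $\rho(K^\perp)\subseteq TZ$, because $\rho(e)\mu_w=\SP{e,\varrho(\delta w)}$.

The action is \emph{regular} if, in addition, the $\fg$-action on $E|_Z$ integrates to an action of a connected Lie group $G$ which is free and proper on $Z$. Let $p\colon Z\to M_\red:=Z/G$ be the projection. The bundle $E_\red:=(K^\perp/K)/G$ inherits a nondegenerate pairing, and since $G$ is connected, $p^*$ gives identifications
\begin{equation}\label{eq:inv}
C^\infty(M_\red)=C^\infty(Z)^\fg,\qquad \Gamma(E_\red)=\Gamma(K^\perp/K)^\fg .
\end{equation}
Call $e\in\Gamma(E)$ a \emph{lift} of $\underline e\in\Gamma(E_\red)$ if $e|_Z$ lies in $K^\perp$ and is equal to $p^*\underline e$ modulo $K$. The reduced Courant structure \cite{BCG,BCMZ} is characterized by the following rule: for lifts $e,e'$ of $\underline e,\underline e'$,
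\begin{equation}\label{eq:red}
\rho_\red(\underline e)\circ p=Tp\circ\rho(e)|_Z,\qquad [e,e']\ \text{ is a lift of }\ [\underline e,\underline e']_\red .
\end{equation}
We will not assume that such a structure exists.

\subsection{Statement of the theorem}
Write $V_M$ for the trivial bundle over $M$ with fibre $V$, and let
\[
\cR=C^\infty(M)\otimes\wedge\fg^*\otimes\wedge\fh,\qquad
\cE=\cR\otimes_{C^\infty(M)}\Gamma(\fa_M\oplus E\oplus\fa^*_M),
\]
with degrees $|\xi|=1$, $|w|=-1$, $|v|=0$, $|e|=1$, $|\alpha|=2$. Choose dual bases $u_k,c^k$ of $\fg,\fg^*$ and $v_j,\alpha^j$ of $\fa,\fa^*$, and put $\varrho_j=\varrho(v_j)$. Repeated indices are summed.

\begin{theorem}[Bursztyn--Carvalho]\label{thm:main}
For every hamiltonian action on $E$, there is a unique nondegenerate dg Courant--Dorfman algebra structure of degree $-1$ on $(\cR,\cE)$ with the following values on generators.
\begin{itemize}
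\item The differential is
\begin{align*}
df&=c^k(u_k\cdot f), & dv&=c^k(u_k\cdot v)+\varrho(v)+\varpi(v,v_j)\alpha^j,\\
dw&=c^k(u_k\cdot w)+\mu_w, & de&=c^k(u_k\cdot e)-\SP{\varrho_j,e}\alpha^j,\\
d\xi&=-\tfrac12\xi([u_k,u_l])c^kc^l, & d\alpha&=c^k(u_k\cdot\alpha).
\end{align*}
\item The anchor of $e$ is its anchor in $E$. The anchors of $v$ and $\alpha$ are the contractions $\iota_{\delta v}$ on $\wedge\fg^*$ and $\iota_{\delta^*\alpha}$ on $\wedge\fh$.
\item The pairing extends that of $E$, and $\SP{v,\alpha}=\alpha(v)=-\SP{\alpha,v}$. All other pairings among $\fa$, $\Gamma(E)$, $\fa^*$ vanish.
\item The bracket extends that of $E$. All other brackets among $\fa$, $\Gamma(E)$, $\fa^*$ vanish.
\end{itemize}
If the action is regular, then $(H^0_\cR,H^1_\cE)$ is naturally isomorphic, as a Courant--Dorfman algebra, to $(C^\infty(M_\red),\Gamma(E_\red))$ with the structure \eqref{eq:red}.
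\end{theorem}

\section{Tensoriality}\label{sec:tensor}

In this section $(\cR,\cE)$ is any pair with a nondegenerate pairing, a map $\partial$ and a bracket as in Definition~\ref{def:CD}, satisfying (2) and (4). Following \S\ref{subsec:signs}, the proofs are written in sign-free form, and ``linear'' and ``skew'' are meant in the graded sense.

\subsection{The defect of a derivation}
For a derivation $D$ of $(\cR,\cE)$ of degree $k$, set
\[
N_D(x,y)=D[x,y]-[Dx,y]-(-1)^{k\bar x}[x,Dy].
\]

\begin{lemma}\label{lem:skew}
Assume that {\rm(1)} holds and that
\[
D\SP{x,y}=\SP{Dx,y}+(-1)^{k|x|}\SP{x,Dy},\qquad D\partial=(-1)^k\partial D .
\]
Then $\SP{N_D(x,y),z}$ is totally skew and $\cR$-trilinear.
\end{lemma}

\begin{proof}
Apply $D$ to (2), and subtract the instances of (2) in which one argument is replaced by its image under $D$. Do the same with (1). By hypothesis the terms containing $\partial$ cancel, and we are left with
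\[
N_D(x,y)+N_D(y,x)=0,\qquad \SP{N_D(x,y),z}+\SP{y,N_D(x,z)}=0 .
\]
So the expression is totally skew. It is $\cR$-linear in $z$, hence in every argument.
\end{proof}

\subsection{Reduction to generators}
Fix sets of homogeneous generators of the algebra $\cR$ and of the module $\cE$.

\begin{proposition}\label{prop:gen}\leavevmode
\begin{enumerate}[\rm(a)]
\item If {\rm(1), (3), (5), (6)} hold on generators, then they hold identically.
\item In that case, let $d$ be a derivation of degree $1$ satisfying {\rm(ii)} and {\rm(iii)} on generators. Suppose that every triple of generators of $\cE$ can be ordered as $(a,b,b')$ so that $N_d(a,b)=0$. Then {\rm(i)--(iii)} hold identically.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In (1), replacing $y$ by $ry$, or $z$ by $rz$, produces the extra term $(\rho(x)r)\SP{y,z}$ on both sides. Replacing $x$ by $rx$ produces on the right, by \eqref{eq:left}, the extra term $\SP{x,y}\rho(z)r-\SP{x,z}\rho(y)r$ together with its negative. So the difference of the two sides is $\cR$-trilinear, and (1) holds.

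Axiom (5) holds because $\SP{\partial r,\partial s}$ is a derivation in each argument. By (4) and (5), $[\partial r,x]$ is $\cR$-linear in $x$. It is a derivation in $r$, since the extra terms from \eqref{eq:left} cancel in
\[
[r\,\partial s+s\,\partial r,x]=r[\partial s,x]+s[\partial r,x].
\]
This gives (3).

Now $D=(\rho(x),[x,\cdot])$ is a derivation by (4). It preserves the pairing by (1), and it commutes with $\partial$ by (2) and (3). Its defect $J(x,y,z):=N_D(y,z)$ is the difference of the two sides of (6). By Lemma~\ref{lem:skew}, $\SP{J(x,y,z),t}$ is $\cR$-linear in $y,z,t$. It is also $\cR$-linear in $x$, because
\[
J(x,y,z)+J(y,x,z)=-[\partial\SP{x,y},z]=0 .
\]
It therefore vanishes, and (6) follows by nondegeneracy.

(b) The difference of the two sides of (ii) is $\cR$-bilinear, and the graded commutator of $d$ and $\partial$ is a derivation $\cR\to\cE$. So (ii) and (iii) hold, and Lemma~\ref{lem:skew} applies to $d$. The tensor $\SP{N_d(x,y),z}$ is totally skew, so by hypothesis it vanishes on all triples of generators. Hence $N_d=0$, which is (i).
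\end{proof}

\section{The dg Courant--Dorfman algebra of a hamiltonian action}\label{sec:model}

We return to the pair $(\cR,\cE)$ of Theorem~\ref{thm:main} and prove the first assertion. As generators we take $C^\infty(M)\cup\fg^*\cup\fh$ and $\fa\cup\Gamma(E)\cup\fa^*$. Elements of $\fa\cup\fa^*$ will be called \emph{constant}. Uniqueness is clear from the Leibniz rules, since the anchor and the pairing determine $\partial$.

\subsection{Pairing, anchor and bracket}
The pairing is the $\cR$-bilinear extension of a fibrewise nondegenerate pairing on the vector bundle $\fa_M\oplus E\oplus\fa_M^*$, so it is nondegenerate. Extend $\partial\colon C^\infty(M)\to\Gamma(E)$ to a derivation $\cR\to\cE$ by
\[
\partial\xi=\delta^*\xi\in\fa^*,\qquad \partial w=-\delta w\in\fa .
\]
This gives the stated anchors. Note that $\partial$ is equivariant on generators, and that
\begin{equation}\label{eq:dc}
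\partial c^k\otimes u_k=\alpha^j\otimes\delta v_j .
\end{equation}

For generators $a,b$ of $\cE$, define $[ra,sb]$ by expanding with (4) and then \eqref{eq:left}. In sign-free form,
\begin{equation}\label{eq:bracket}
[ra,sb]=rs[a,b]+r(\rho(a)s)b-s(\rho(b)r)a+s\SP{a,b}\partial r .
\end{equation}
At first this is an $\cE$-valued bilinear map on $\cR\otimes_\bR(\fa\oplus\Gamma(E)\oplus\fa^*)$. It satisfies (4) by inspection. It satisfies (2) because $[a,b]+[b,a]=\partial\SP{a,b}$, so that
\[
[ra,sb]+[sb,ra]=rs\,\partial\SP{a,b}+\SP{a,b}\partial(rs)=\partial\SP{ra,sb}.
\]
The module $\cE$ is obtained by imposing the relations $sf\otimes e=s\otimes fe$. Formula \eqref{eq:bracket} respects them in the second entry, since $[a,fe]=f[a,e]+(\rho(a)f)e$ for every generator $a$; for constant $a$ all three terms are zero. By (2) it respects them in the first entry too. So the bracket is well defined on $\cE$.

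We check the remaining axioms on generators. When all arguments come from $C^\infty(M)$ and $\Gamma(E)$, they are the axioms of $E$. If some argument of (1) or (6) is constant, then every term vanishes. Since $\partial\xi$ and $\partial w$ are constant, (3) holds as well, and the only case of (5) left to consider is
\[
\SP{\partial w,\partial\xi}=-\xi(\delta^2w)=0 .
\]
By Proposition~\ref{prop:gen}(a), axioms (1)--(6) hold.

\subsection{The differential}\label{subsec:diff}
Write $\cR=\wedge\fg^*\otimes\cR'$ and $\cE=\wedge\fg^*\otimes\cE'$, where
\[
\cR'=\wedge\fh\otimes C^\infty(M),\qquad \cE'=\wedge\fh\otimes\Gamma(\fa_M\oplus E\oplus\fa_M^*).
\]
The Lie algebra $\fg$ acts on $(\cR',\cE')$ by derivations. Let $\kappa$ be the derivation of $(\cR',\cE')$ of degree $1$ with
\begin{equation}\label{eq:kappa}
\kappa f=0,\quad \kappa w=\mu_w,\quad \kappa v=\varrho(v)+\varpi(v,v_j)\alpha^j,\quad \kappa e=-\SP{\varrho_j,e}\alpha^j,\quad\kappa\alpha=0 .
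\end{equation}
It commutes with $\fg$, because $\mu$, $\varrho$, $\varpi$ and the pairing are equivariant. The derivation $\kappa^2$ visibly kills $f,w,e,\alpha$, and by \eqref{H1}
\[
\kappa^2v=\bigl(\mu_{\varpi(v,v_j)}-\SP{\varrho_j,\varrho(v)}\bigr)\alpha^j=0 .
\]
Thus $\cR'$ and $\cE'$ are complexes of $\fg$-modules. We let $d$ be the total differential of their Chevalley--Eilenberg double complexes:
\[
d(\omega y)=(d_{CE}\,\omega)y+(-1)^{|\omega|}\omega\bigl(c^k(u_k\cdot y)+\kappa y\bigr),\qquad \omega\in\wedge\fg^*,\quad y\in\cR'\text{ or }\cE'.
\]
This is a derivation of $(\cR,\cE)$ with $d^2=0$, and it has the stated values on generators.

\subsection{Compatibility with the differential}
We verify the hypotheses of Proposition~\ref{prop:gen}(b).

\smallskip
\noindent\emph{Condition} (ii). For generators $a,b$, the terms containing $c^k$ cancel by invariance of the pairing. What remains is $\SP{\kappa a,b}+(-1)^{|a|}\SP{a,\kappa b}$. Up to order, only the pairs $(v,e)$ and $(v,v')$ have nonzero terms, and they give
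\[
\SP{\varrho(v),e}-\SP{\varrho(v),e}=0,\qquad -\varpi(v,v')+\varpi(v',v)=0 .
\]

\smallskip
\noindent\emph{Condition} (iii). Since $\partial$ is equivariant,
\[
\partial d\xi=\xi([u_k,u_l])\,c^k\partial c^l=-c^k\partial(u_k\cdot\xi)=-d\partial\xi .
\]
For $f$ and $w$, the terms with a factor $c^k$ cancel for the same reason. By \eqref{eq:dc}, the other terms are
\begin{align*}
(\partial d+d\partial)f&=\bigl((\delta v_j)\cdot f-\rho(\varrho_j)f\bigr)\alpha^j,\\
(\partial d+d\partial)w&=\bigl((\delta v_j)\cdot w-\varpi(\delta w,v_j)\bigr)\alpha^j+\partial\mu_w-\varrho(\delta w).
\end{align*}
These vanish by \eqref{H3}, \eqref{D2} and \eqref{H2}.

\smallskip
\noindent\emph{Condition} (i). A triple of generators contains two elements of $\Gamma(E)$, or two elements of $\fa$, or else a pair $(\alpha,b)$ with $b\in\Gamma(E)\cup\fa^*$. We show that $N_d$ vanishes on such pairs.

For $(\alpha,b)$, each term of $N_d$ is zero by (4) and \eqref{eq:left}. Indeed, $\rho(\alpha)$ kills $C^\infty(M)$ and $\fg^*$, the anchor $\rho(b)$ kills $\fg^*$, and $b$ is orthogonal to $\fa^*$.

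For $(v,v')$, we have $[v,dv']=(\delta v)\cdot v'$ by (4), and $\SP{dv,v'}=-\varpi(v,v')$. Using (2) and then \eqref{D1},
\[
N_d(v,v')=[v,dv']+[v',dv]-\partial\SP{dv,v'}=(\delta v)\cdot v'+(\delta v')\cdot v-\delta\varpi(v,v')=0 .
\]

For $(e,e')$, equations \eqref{eq:dc} and \eqref{H3} give $(\partial c^k)\SP{u_k\cdot e,e'}=\SP{[\varrho_j,e],e'}\alpha^j$. Hence, by (4) and \eqref{eq:left},
\begin{align*}
d[e,e']&=c^k\bigl(u_k\cdot[e,e']\bigr)-\SP{\varrho_j,[e,e']}\alpha^j,\\
[e,de']&=c^k[e,u_k\cdot e']-\bigl(\rho(e)\SP{\varrho_j,e'}\bigr)\alpha^j,\\
[de,e']&=c^k[u_k\cdot e,e']+\bigl(\rho(e')\SP{\varrho_j,e}-\SP{[\varrho_j,e],e'}\bigr)\alpha^j .
\end{align*}
In $N_d(e,e')$ the terms with $c^k$ cancel, because $\fg$ preserves the bracket of $E$. By (1) and then (2) for $E$,
\[
N_d(e,e')=\bigl\langle [e,\varrho_j]+[\varrho_j,e]-\partial\SP{\varrho_j,e},\,e'\bigr\rangle\,\alpha^j=0 .
\]
This proves the first assertion of Theorem~\ref{thm:main}.

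\section{Cohomology of the model}\label{sec:coh}

Let $\fm\subseteq\cR$ be the ideal generated by $\fg^*$ and $\fh$ or, equivalently, by all odd elements. Reduction modulo $\fm$ defines projections
\[
\cR^0\to C^\infty(M),\quad r\mapsto r_0,\qquad\qquad \cE^1\to\Gamma(E),\quad x\mapsto x_0 .
\]
We call $r_0$ and $x_0$ the \emph{bodies} of $r$ and $x$.

\subsection{The body map}

\begin{lemma}\label{lem:body}
Taking bodies is a morphism of Courant--Dorfman algebras from $(\cR^0,\cE^1)$ to $(C^\infty(M),\Gamma(E))$.
\end{lemma}

\begin{proof}
The operations of $(\cR^0,\cE^1)$ extend those of $E$, so it suffices to see that they are well defined modulo $\fm$. This is clear for the products and the pairing. For $\partial$, note that $\fm\cap\cR^0\subseteq\fm^2$ and $\partial(\fm^2)\subseteq\fm\cE$.

Let $x,y\in\cE^1$ with $y\in\fm\cE$. The derivation $\rho(x)$ is even, so it preserves $\fm$, and $[x,y]\in\fm\cE$ by (4). Since $\SP{x,y}\in\fm\cap\cR^0$, we also have $[y,x]=\partial\SP{x,y}-[x,y]\in\fm\cE$.
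\end{proof}

\subsection{Restriction to the zero level set}
Assume (r1). For any vector bundle $F\to M$, give $\wedge\fh\otimes\Gamma(F)$ the Koszul differential determined by $w\mapsto\mu_w$. It is classical that the map
\begin{equation}\label{eq:koszul}
\wedge\fh\otimes\Gamma(F)\longrightarrow\Gamma(F|_Z),
\end{equation}
which sets $\fh$ to zero and restricts to $Z$, is a quasi-isomorphism. We recall why. All maps are $C^\infty(M)$-linear, so by a partition of unity the claim is local, and we may take $F$ trivial. Near a point outside $Z$ some $\mu_w$ is invertible, and multiplication by $w/\mu_w$ is a contracting homotopy. Near a point of $Z$ the components of $\mu$ are among the coordinates on a cube. By Hadamard's lemma they form a regular sequence generating the ideal of $Z$, so their Koszul complex resolves the functions on $Z$ \cite[\S4.5]{Weibel}.

\begin{proposition}\label{prop:coh}
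If {\rm(r1)} and {\rm(r2)} hold, then for all $n$
\[
H^n_\cR\cong H^n\bigl(\fg,C^\infty(Z)\bigr),\qquad H^{n+1}_\cE\cong H^n\bigl(\fg,\Gamma(K^\perp/K)\bigr).
\]
For $n=0$, these isomorphisms send the classes of cocycles $r\in\cR^0$ and $x\in\cE^1$ to
\[
r_0|_Z\in C^\infty(Z)^\fg\qquad\text{and}\qquad (x_0|_Z\bmod K)\in\Gamma(K^\perp/K)^\fg .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:kappa}, setting $\fh$ to zero and restricting to $Z$ is an equivariant chain map from $(\cE',\kappa)$ to the complex
\begin{equation}\label{eq:three}
\Gamma(\fa_Z)\xrightarrow{\ \varrho\ }\Gamma(E|_Z)\xrightarrow{\ -\varrho^*\ }\Gamma(\fa_Z^*),
\end{equation}
placed in degrees $0,1,2$. Filter both complexes by $\fa^*\subseteq E\oplus\fa^*\subseteq\fa\oplus E\oplus\fa^*$. On each of the three subquotients the map is \eqref{eq:koszul}, so it is a quasi-isomorphism by the five lemma. By (r2), the bundle map $\varrho$ in \eqref{eq:three} is injective with image $K$, and its transpose $\varrho^*$ is surjective with kernel $K^\perp$. Hence the cohomology of $(\cE',\kappa)$ is the $\fg$-module $\Gamma(K^\perp/K)$, in degree $1$.

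The $\kappa$-cohomology of the bounded double complex $\cE=\wedge\fg^*\otimes\cE'$ therefore lies in a single row, which is the Chevalley--Eilenberg complex of $\Gamma(K^\perp/K)$. That row computes the total cohomology \cite[\S5.6]{Weibel}. In the lowest degree the isomorphism is the edge map, which sends a cocycle to the $\kappa$-class of its component in $\wedge^0\fg^*\otimes\cE'$. This is the stated formula. The same argument applies to $\cR$, since the cohomology of $(\cR',\kappa)$ is $C^\infty(Z)$, in degree $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The structure on $(\cR,\cE)$ was constructed in Section~\ref{sec:model}. Suppose that the action is regular. Proposition~\ref{prop:coh} and \eqref{eq:inv} give linear isomorphisms
\[
H^0_\cR\cong C^\infty(M_\red),\qquad H^1_\cE\cong\Gamma(E_\red).
\]
A cocycle $r$ corresponds to $\underline f$ when $r_0|_Z=p^*\underline f$, and a cocycle $x$ corresponds to $\underline e$ when $x_0$ is a lift of $\underline e$. By Lemma~\ref{lem:body}, these isomorphisms respect the products, the module structures and the pairings. Transporting $\partial$ and the bracket along them thus makes $E_\red$ a Courant algebroid. It remains to show that its anchor $\rho_\red$ and bracket $[\cdot,\cdot]_\red$ satisfy \eqref{eq:red}.

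Let the cocycles $r,x,x'$ correspond to $\underline f,\underline e,\underline e'$. By Lemma~\ref{lem:body},
\[
p^*\bigl(\rho_\red(\underline e)\underline f\bigr)=(\rho(x_0)r_0)|_Z,\qquad
[x_0,x_0']=[x,x']_0\ \text{ is a lift of }\ [\underline e,\underline e']_\red .
\]
Since $\rho(x_0)$ is tangent to $Z$, this is \eqref{eq:red} for the lifts $x_0,x_0'$.

Finally, every lift $e$ of $\underline e$ is the body of a cocycle. Indeed, $e-x_0$ restricts to a section of $K$, so by (r1)
\[
e-x_0=f^j\varrho_j+\mu_{w_i}e^i
\]
for some $f^j\in C^\infty(M)$, $w_i\in\fh$ and $e^i\in\Gamma(E)$. Then $e$ is the body of $x+d(f^jv_j+w_ie^i)$. So \eqref{eq:red} holds for all lifts. This shows both that the reduced Courant algebroid exists and that its Courant--Dorfman algebra is $(H^0_\cR,H^1_\cE)$.
\qed

\end{document}
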